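\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.55cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathrm Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\title{\bfseries A Short Proof of the Exact\\Central-Index Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lecomte recently determined, for every $k$, the largest possible index
of the centre in a finite group with at most $k$ pairwise noncommuting
elements. It is $1$ for $k\le2$, $(k-1)^2$ for $3\le k\le6$, $81$ for
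$k=7,8$, and $4^{\lfloor(k-1)/2\rfloor}$ for $k\ge9$. We give a short
proof of this theorem for all $k$. A rank argument finds a large
commuting set in any coset whose noncommuting subsets are small. This
reduces the problem in one step to groups whose proper quotients are
all abelian. The same reduction recovers the classification of the
extremal groups.
\end{abstract}

\section{Introduction}\label{sec:intro}
Two natural measures of how far a finite group $G$ is from being
abelian are the index $z(G)=[G:\Z(G)]$ of its centre and the maximum
number $\omega(G)$ of pairwise noncommuting elements. Clearly
$\omega(G)\le z(G)$. A bound in the other direction is a bound on
\[
 \zeta(k)=\sup\{z(G):G\text{ finite},\ \omega(G)\le k\}.
\]

Answering a question of Erd\H{o}s, Neumann \cite{Neumann} showed that
a group without infinite noncommuting sets is centre-by-finite, and he
asked for the best quantitative form of this result. Pyber \cite{Pyber}
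proved that $\zeta(k)\le c^k$ for an absolute constant $c$. The exact
value was found by Lecomte \cite{Lecomte}.

Lecomte's proof treats nilpotent groups one Sylow subgroup at a time,
using a covering theorem for $p$-groups. It handles the other groups by
an induction on $k$ that starts at $18$. The smaller values of $k$ need
separate arguments, which draw on a theorem of Bergman and Lenstra, on
the classification of connected quandles of prime and prime-square
order, and on the theory of covers by five subgroups. The proof given
here uses none of these tools and no induction on $k$. The only
nontrivial inputs to the upper bound are two textbook theorems on the
Fitting subgroup, due to Baer and to Zenkov.

\begin{theorem}[The profile; Lecomte]\label{thm:main}
For all $k\ge1$ we have $\zeta(k)=M(k)$, where
\[
 M(k)=
 \begin{cases}
 1,&k=1,2,\\
 (k-1)^2,&3\le k\le6,\\
 81,&k=7,8,\\
 4^{\lfloor(k-1)/2\rfloor},&k\ge9.
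 \end{cases}
\]
\end{theorem}

The inequality $\zeta(k)\ge M(k)$ comes from known examples. In
$\mathrm{UT}_3(\F_q)$, two elements commute when their images in the
central quotient $\F_q^2$ are proportional. So $z=q^2$ and
$\omega=q+1$, which covers $3\le k\le6$. An extraspecial group of order
$2^{2r+1}$ has $z=4^r$ and $\omega=2r+1$
(Lemma~\ref{lem:symplectic}), which covers $k\ge9$. For $k=7,8$, take
an extraspecial group of order $3^5$. It has $z=81$, and $\omega\le7$
by Tallini's theorem: for odd $q$, a four-dimensional symplectic space
over $\F_q$ has at most $q^2-q+1$ pairwise nonorthogonal vectors
(see \cite[Section~1 and Table~1]{Ceria}).

Our argument also gives the equality statements of \cite{Lecomte}.
For $k\ge3$, the number $M(k)$ is an even power of a prime.

\begin{theorem}[The extremal groups; Lecomte]\label{thm:equality}
Let $k\ge3$ and write $M(k)=p^{2r}$ with $p$ prime. A finite group $G$
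satisfies $\omega(G)\le k$ and $z(G)=M(k)$ if and only if either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|G'|=p$ and $G/\Z(G)\cong\F_p^{2r}$, that is, $G$ is isoclinic
to an extraspecial group of order $p^{2r+1}$; or
\item $k=5$ and $G$ is isoclinic to $\mathrm{UT}_3(\F_4)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The sharp constant]\label{cor:constant}
If $G$ is finite, then $z(G)\le\frac{81}{64}2^{\omega(G)-1}$. The groups
attaining this bound are those isoclinic to an extraspecial group of
order $3^5$.
\end{corollary}

As observed in \cite[Corollary~1.4]{Lecomte}, these results carry over
to infinite groups, because every group with finite $\omega$ is
isoclinic to a finite group \cite[Theorem~1.1]{Zarrin}.

\paragraph{Proof strategy.}
Call a group \emph{just nonabelian} if it is nonabelian and all its
proper quotients are abelian. Section~\ref{sec:just} proves the bound
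for these groups. An arbitrary nonabelian $G$ has a just nonabelian
quotient $H$. Let $R$ be the preimage of $\Z(H)$, so that
\begin{equation}\label{eq:factor}
 z(G)=z(H)\,[R:\Z(G)].
\end{equation}
If $R$ is central, nothing more is needed. If not, we look at the cosets
of $R$ lying over a noncommuting subset of $H$. For abelian $R$, their
noncommuting subsets bound $[R:\Z(G)]$ directly. For nonabelian $R$, one
of these cosets generates little noncommutation and therefore contains
a large commuting set. This gives a large abelian subgroup of $G$, and
abelian subgroups are small modulo the centre.
Section~\ref{sec:tools} supplies the two estimates involved, and
Section~\ref{sec:completion} carries out the reduction.

Several ingredients are taken from earlier work, and we reprove them.
The rank argument in Lemma~\ref{lem:rank} is that of Sambale's theorem
on the complement of a union of cosets \cite{Sambale}.
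Lemma~\ref{lem:abelian}, the addition of clique numbers over cosets, and
the choice of a centralizer by Baer's theorem come from
\cite[Lemmas~2.2 and~2.3, Theorem~4.1, Proposition~4.3]{Lecomte}.
Minimal nonnilpotent quotients, averaging over the symplectic group,
and the last assertion of Lemma~\ref{lem:rank} occur in Lecomte's
sequel on abelian covers \cite{Covers}. The simplification comes from
applying the rank argument to centralizers, and from combining it with
a single just nonabelian quotient and with Zenkov's theorem.

\paragraph{Notation.}
All groups are finite. A set of pairwise noncommuting elements is a
\emph{clique}, and $\omega(X)$ is the largest size of a clique contained
in a subset $X$. For the group called $G$ we put $N=\omega(G)$ and
$\Z=\Z(G)$. If $G$ is nonabelian then $N\ge3$, because $\{x,y,xy\}$ is a
clique whenever $\{x,y\}$ is. The Fitting subgroup is $F(G)$, and
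$x^g=g^{-1}xg$. The function $M$ is nondecreasing, and inspection gives
\begin{equation}\label{eq:M}
 \max\{(k-1)^2,\,2^{k-2}\}\le M(k)\le\tfrac{81}{64}\,2^{k-1}
 \qquad(k\ge1).
\end{equation}

\section{Cliques and commuting sets}\label{sec:tools}
This section shows that a small clique number makes every abelian
subgroup small modulo the centre, and makes some commuting set large.

\subsection{Upper bounds from cliques}

\begin{lemma}[A small class]\label{lem:class}
A nonabelian group $G$ has a noncentral element with at most $N-1$
conjugates.
\end{lemma}
\begin{proof}
The $N$ centralizers of the members of a maximum clique cover $G$, and
all contain the identity. So one of them has order greater than $|G|/N$.
\end{proof}

\begin{lemma}[Abelian subgroups]\label{lem:abelian}
Let $A$ be an abelian subgroup of $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $g\in G$ we have $\omega(gA)=[A:C_A(g)]$.
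\item If $A$ centralizes a clique $Y$, then
$[A:A\cap\Z]\le3^{(N-|Y|)/3}$.
\end{enumerate}
In particular, taking $Y=\{1\}$,
\begin{equation}\label{eq:abelian}
 z(G)\le[G:A]\,3^{(N-1)/3}.
\end{equation}
\end{lemma}
\begin{proof}
For $a,b\in A$, the elements $ga$ and $gb$ commute if and only if
$ab^{-1}$ commutes with $g$. This gives (i).

We prove (ii) by induction on $|A|$, the case $A\le\Z$ being trivial.
Otherwise choose noncommuting elements $a\in A$ and $g\in G$, and put
$d=[A:C_A(g)]$. Replace each $y\in Y$ that commutes with $g$ by $ya$.
The result is still a clique of size $|Y|$. Its members commute with
$A$ but not with $g$, hence with no element of $gA$. By (i) we can
adjoin $d$ elements of $gA$, and the enlarged clique is centralized by
$C_A(g)$. Induction gives
$[A:A\cap\Z]\le d\cdot3^{(N-|Y|-d)/3}$, and $d\le3^{d/3}$ for every
positive integer $d$.
\end{proof}

\subsection{Commuting sets in a coset}

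\begin{lemma}[The rank bound]\label{lem:rank}
Let $U\le G$, $g\in G$ and $t=\omega(gU)$. Then $gU$ contains a set $S$
of pairwise commuting elements with
\[
 |U|\le2^{t-1}|S|,
\]
and with $1\notin S$ if $t>1$. Moreover, if $U$ is nonabelian, then
$t\ge3$.
\end{lemma}
\begin{proof}
Let $\{x_1,\dots,x_t\}$ be a maximum clique in $gU$. Let $S$ be the set
of elements of $gU$ that commute with none of $x_1,\dots,x_{t-1}$. Then
$x_t\in S$, and $1\notin S$ if $t>1$. Any two elements of $S$ commute,
since otherwise $gU$ would contain a clique of size $t+1$.

Choose an injection $\phi:G\to\mathbb Q$. Consider the matrix with rows
indexed by $u\in U$, columns indexed by $v\in gU$, and entries
\[
 \prod_{i=1}^{t-1}\bigl(\phi(x_i^{\,u})-\phi(x_i^{\,v})\bigr).
\]
The $i$th factor vanishes exactly when $vu^{-1}$ commutes with $x_i$.
So row $u$ has support $Su$, and no column is zero. Expanding the
product writes the matrix as a sum of $2^{t-1}$ matrices of rank at most
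one. Hence at most $2^{t-1}$ rows span the row space. Their supports
must cover $gU$, which proves the inequality.

If $t=1$, then $\langle gU\rangle$ is abelian and contains $U$. Suppose
that $t=2$. The cosets $x_1C_U(x_1)$ and $x_2C_U(x_2)$ are proper subsets
of $gU$ and cover it, so they are complementary halves of $gU$. Thus
$C_U(x_1)=C_U(x_2)$ is a subgroup $C$ of index two, and $S=x_2C$.
It follows that $C$ is abelian. As $C$ commutes with
$x_1^{-1}x_2\in U\setminus C$, the group $U$ is abelian.
\end{proof}

Taking $U=G$ and $A=\langle S\rangle$ in \eqref{eq:abelian} already
proves Pyber's theorem, in the form
$z(G)\le2^{N-1}3^{(N-1)/3}\le3^{N-1}$.

\section{The just nonabelian profile}\label{sec:just}
A just nonabelian group has a central derived subgroup of prime order,
or is an affine Frobenius group, or has trivial Fitting subgroup. We
prepare the first and third cases separately, and then treat the three
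together.

\subsection{Symplectic spaces}
In a symplectic space, a clique is a set of pairwise nonorthogonal
vectors. Let $w_p(r)$ be the maximum size of a clique in dimension
$2r\ge2$ over $\F_p$. The clique sizes below are due to Isaacs
\cite[p.~40]{Bertram}, Chin \cite{Chin}, and Ceria, De Beule, Pavese and
Smaldore \cite[Theorem~3.7]{Ceria}.

\begin{lemma}[Symplectic bounds]\label{lem:symplectic}
Put $n=w_p(r)$. Then $p^{2r}\le M(n)$. If $p=2$, then $n=2r+1$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be cliques in orthogonal summands, and let $y\in Y$.
Then $(X+y)\cup(Y\setminus\{y\})$ is a clique, so $w_p(r)-1$ is
superadditive in $r$. The lines of a plane give $w_p(1)=p+1$, and hence
$n\ge pr+1$. For $p=2$, the Gram matrix of a clique of size $n$ is the
identity plus a matrix of rank one. So $n-1\le2r$, and therefore
$n=2r+1$.

Next, give $\F_{27}^2$ the symplectic form $\Tr(xy'-x'y)$ over $\F_3$.
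If $c\in\F_{27}$ has norm one, then
$\Nm(1-c)=1-\Tr c+\Tr c^{-1}-1=\Tr(c^{-1}-c)$. So for distinct $u,v$ of
norm one, the vectors $(u,u^{-1})$ and $(v,v^{-1})$ have pairing
$\Nm(1-v/u)\ne0$. Thus $w_3(3)\ge13$.

The ratio $\theta_p(r)=p^{2r}/2^{w_p(r)-1}$ is submultiplicative in $r$,
and
\[
 \theta_3(1)=\tfrac98,\qquad \theta_3(3)\le\tfrac{729}{4096},\qquad
 \theta_5(1)=\tfrac{25}{32},\qquad \theta_p(1)<\tfrac12\quad(p\ge7).
\]
Hence $\theta_p(r)\le\frac12$, that is $p^{2r}\le2^{n-2}\le M(n)$,
whenever $p\ge7$, or $p$ is odd and $r\ge3$. In the remaining cases
$p^{2r}\le M(pr+1)$, because $4^r\le M(2r+1)$, $9=M(4)$, $81=M(7)$,
$25=M(6)$ and $625<M(11)$.
\end{proof}

\subsection{Groups with trivial Fitting subgroup}
We use the following two theorems, whose elementary proofs are in
\cite[Theorems~2.12 and~2.18]{IsaacsFGT}.
\begin{itemize}
\item \emph{Baer.} If $x\in H\setminus F(H)$, then $\langle x,y\rangle$
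is nonnilpotent for some conjugate $y$ of $x$.
\item \emph{Zenkov} \cite{Zenkov}. If $A\le H$ is abelian, then
$A\cap A^g\le F(H)$ for some $g\in H$.
\end{itemize}

\begin{lemma}[Trivial Fitting subgroup]\label{lem:fitting}
If $H\ne1$, $F(H)=1$ and $n=\omega(H)$, then $|H|\le2^{n-2}$.
\end{lemma}
\begin{proof}
Let $A\ne1$ be an abelian subgroup. Zenkov's theorem gives $g$ with
$C_A(g)\le A\cap A^g=1$. Then $gA$, together with one nonidentity element
of $A$, is a clique. So every abelian subgroup has order at most $n-1$.

By Lemma~\ref{lem:class}, some $x\ne1$ has at most $n-1$ conjugates.
Choose a conjugate $y$ such that $L=\langle x,y\rangle$ is nonnilpotent,
and put $K=C_H(L)$. As $K$ is the stabilizer of an ordered pair of
distinct conjugates of $x$,
\begin{equation}\label{eq:pair}
 |H|\le(n-1)(n-2)|K|.
\end{equation}
The group $KL/K\cong L/\Z(L)$ is nonnilpotent. It therefore has a
noncentral square, since groups of exponent two are abelian. Choose
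$u,v\in L$ such that $u^2$ and $v$ do not commute modulo $K$. Then
$u,v,vu,vu^2$ are pairwise noncommuting modulo $K$. Each of the four
corresponding cosets of $K$ contains a clique of size $\omega(K)$, so
$\omega(K)\le n/4$. Also, $u$ has order at least three modulo $K$. If
$A\le K$ is abelian, then $A\langle u\rangle$ is abelian of order at
least $3|A|$. Hence $|A|\le\alpha:=\lfloor(n-1)/3\rfloor$.

If $K$ is abelian, then $|K|\le\alpha$. Otherwise $n\ge12$, and the set
$S$ given by Lemma~\ref{lem:rank} consists of nonidentity elements of an
abelian subgroup of $K$. So $|K|\le2^{\lfloor n/4\rfloor-1}(\alpha-1)$.
We substitute these bounds in \eqref{eq:pair}. For $n\ge16$ we have
$n\le2^{n/4}$, and so $|H|\le n^32^{n/4}/6<2^{n-2}$. For $9\le n\le15$
we obtain the following values, each less than $2^{n-2}$.
\[
\begin{array}{c|rrrrrrr}
 n&9&10&11&12&13&14&15\\\hline
 |H|\le&112&216&270&880&1584&1872&2184
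\end{array}
\]
For $n\le8$ we obtain $|H|\le84$. The only nonsolvable group this small
is $A_5$, and it has no nontrivial class of size at most seven. So this
case does not occur.
\end{proof}

\subsection{Combining the three types}
The structure theory in the next proof is classical; compare
\cite[Lemma~12.3]{IsaacsCT}.

\begin{proposition}[Just nonabelian groups]\label{prop:just}
A just nonabelian group $H$ has a clique $D$, of size $n\ge3$, with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $z(H)\le M(n)$, and $z(H)\le2^{n-1}$ if $z(H)$ is even.
\item Either $z(H)\le2^{n-2}$, or any $n-1$ members of $D$ generate $H$
modulo $\Z(H)$.
\end{enumerate}
If $\Z(H)\ne1$, then $H/\Z(H)$ is a symplectic space over a prime field,
and every maximum clique has property \textup{(i)} and the generation
property in \textup{(ii)}.
\end{proposition}
\begin{proof}
The subgroup $E=H'$ lies in every nontrivial normal subgroup. If
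$F(H)=1$, take a maximum clique and apply Lemma~\ref{lem:fitting}. Two
cases remain.

\emph{Nontrivial centre.}
Here $E$ is central and minimal normal, so it has prime order $p$. Since
$[x^p,y]=[x,y]^p=1$, the commutator makes $H/\Z(H)$ a symplectic space
over $\F_p$. Let $D$ be any maximum clique. Lemma~\ref{lem:symplectic}
gives (i). If $x$ commutes with $n-1$ members of $D$, then
Lemma~\ref{lem:abelian}(ii) shows that $x$ has order at most $3^{1/3}<2$
modulo $\Z(H)$. So the images of these members have zero orthogonal
complement, and they span $H/\Z(H)$.

\emph{Trivial centre, with $F(H)\ne1$.}
Now $E\le\Z(F(H))$ is elementary abelian, say of order $q$. Put
$C=C_H(E)$. The nontrivial abelian group $H/C$ acts faithfully and
irreducibly on $E$. By Schur's lemma it embeds in the multiplicative
group of a field of order at most $q$. So $q\ge3$, and
$H=C\langle h\rangle$ for some $h$.

Since $C_E(h)\le\Z(H)=1$, the conjugates of $h$ under $E$ fill the coset
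$hE$. This coset contains the whole class of $h$. Thus $H=EC_H(h)$, and
$C_H(h)\cong H/E$ is abelian. It follows that $C\cap C_H(h)\le\Z(H)=1$.
Hence $C=E$ and $|H|\le q(q-1)$.

Take $D=hE\cup\{e\}$ with $1\ne e\in E$. This is a clique of size
$n=q+1$, and (i) follows from $|H|\le(n-1)(n-2)$. The subgroup generated
by two members of $D$ meets both $hE$ and $E\setminus\{1\}$. By
irreducibility it contains $E$, so it equals $H$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
We now pass from a just nonabelian quotient to the whole group. The
extremal groups are then found by following the case of equality.

\subsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds were given in Section~\ref{sec:intro}. As $M$ is
nondecreasing, it remains to show that $z(G)\le M(N)$ for nonabelian $G$.

\medskip\noindent
\textbf{Step 1. The quotient and its fibres.}
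Choose a normal subgroup $T$ maximal subject to $H=G/T$ being
nonabelian. Then $H$ is just nonabelian. Define $R$ by $R/T=\Z(H)$, so
that $\Z\le R$ and \eqref{eq:factor} holds. Lift the clique $D$ of
Proposition~\ref{prop:just} to $g_1,\dots,g_n\in G$. Put
$t_i=\omega(g_iR)$, numbered so that $t_1\le\dots\le t_n$. For $i\ne j$,
no element of $g_iR$ commutes with an element of $g_jR$, even modulo $T$.
Hence
\begin{equation}\label{eq:sum}
 s:=t_1+\dots+t_n\le N.
\end{equation}
If $R=\Z$, then $z(G)=z(H)\le M(n)\le M(N)$. Assume from now on that
$R\ne\Z$. Put $\ell=2$ if $z(H)$ is even, and $\ell=3$ if it is odd. By
Proposition~\ref{prop:just}(i) and \eqref{eq:M},
\begin{equation}\label{eq:ell}
 z(H)\le\ell\,2^{n-2}.
\end{equation}

\medskip\noindent
\textbf{Step 2. If $R$ is abelian, then $z(G)\le2^{N-2}$.}
By Lemma~\ref{lem:abelian}(i), the subgroup $C_i=C_R(g_i)$ has index
$t_i\le2^{t_i-1}$ in $R$. We follow the two alternatives of
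Proposition~\ref{prop:just}(ii).

Suppose that $z(H)\le2^{n-2}$. The subgroup $B=C_1\cap\dots\cap C_n$ has
index at most $2^{s-n}$ in $R$, and it centralizes a clique of size $s$.
Lemma~\ref{lem:abelian}(ii) gives $[B:\Z]\le2^{N-s}$. So
$[R:\Z]\le2^{N-n}$, and the claim follows from \eqref{eq:factor}.

Suppose instead that $g_1,\dots,g_{n-1}$ generate $G$ modulo $R$. Then
$C_1\cap\dots\cap C_{n-1}=\Z$, so $t_n\ge2$ and
\begin{equation}\label{eq:drop}
 [R:\Z]\le t_1\cdots t_{n-1}\le2^{s-n-(t_n-1)}\le2^{N-n}/t_n.
\end{equation}
By \eqref{eq:ell} it is enough to show that $t_n\ge\ell$. If $t_n=2$,
then the homomorphism $u\mapsto[u,g_n]$ on $R$ has image of order two.
This image is normalized, and so centralized, by $g_n$. Therefore $g_n$
acts on $R$ with order exactly two. Thus $[G:R]$ is even and $\ell=2$.

\medskip\noindent
\textbf{Step 3. If $R$ is nonabelian, then $z(G)<M(N)$.}
Put $t=t_1$. Lemma~\ref{lem:rank} gives $t\ge3$, and a commuting set
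$S\subseteq g_1R$ with $|R|\le2^{t-1}|S|$. Since $g_1R$ has order at
least $\ell$ in $G/R$, the abelian group $A=\langle S\rangle$ meets at
least $\ell$ cosets of $R$. It meets each in at least $|S|$ elements. By
\eqref{eq:ell},
\[
 [G:A]\le z(H)\,2^{t-1}/\ell\le2^{n+t-3}.
\]
Now $N\ge nt\ge9$ by \eqref{eq:sum}, and $(n-3)(t-3)\ge0$ gives
$n+t-3\le nt/3\le N/3$. So \eqref{eq:abelian} yields
\[
 z(G)\le2^{\lfloor N/3\rfloor}\,3^{(N-1)/3}.
\]
For $N=9,10$ this is at most $216<256=M(N)$. For $N\ge11$ its cube is at
most $6^N/3$, which is less than $8^{N-2}$ because $(4/3)^{11}>64/3$.
Thus $z(G)<2^{N-2}\le M(N)$.
\end{proof}

\subsection{The extremal groups and the sharp constant}
This subsection is not needed for Theorem~\ref{thm:main}. We use one
averaging fact twice. Let $V$ be a binary symplectic space and $W$ a
subspace. The symplectic group is transitive on nonzero vectors. So the
proportion of a maximum clique lying outside $W$, averaged over all
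maximum cliques, is
\begin{equation}\label{eq:average}
 \frac{|V|-|W|}{|V|-1}.
\end{equation}
The clique enlargements in Steps 1 and 3 below are simplified forms of
those in \cite[Theorem~3.5 and Lemma~3.2]{Lecomte}.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Isoclinism preserves $z$ and $\omega$, so the listed groups are extremal
by Section~\ref{sec:intro}. Conversely, let $N\le k$ and
$z(G)=M(k)=p^{2r}$. Then $G$ is nilpotent. In the notation of the
previous proof, $\Z(H)\ne1$, the quotient $V=G/R$ is symplectic over
$\F_p$, and $D$ may be any maximum clique of $H$.

\medskip\noindent
\textbf{Step 1. For every choice of $T$ we have $R=\Z$.}
Suppose not. By the previous proof, $R$ is abelian and
$M(k)\le2^{N-2}$. So $N=k$ is even and at least $10$, and $p=2$. Then $n$
is odd and $z(H)=2^{n-1}$. Thus $[R:\Z]=2^{N-n-1}$, and
\eqref{eq:drop} forces $t_n=2$ and $s=N$, for every choice of $D$.
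Consequently every maximum clique of $V$ has exactly $e=N-n$ members
outside $W=C_G(R)/R$. By \eqref{eq:average},
\[
 e\,(|V|-1)=n\,(|V|-|W|).
\]
The left side is odd, so $W=0$ and $e=n$. Hence $N=2n$, $n\ge5$ and
$[R:\Z]=2^{n-1}$. Also $[R:C_R(g)]=2$ for all $g\notin R$, since each
nonzero vector lies in a maximum clique.

Any $n-1$ of the subgroups $C_i$ intersect in $\Z$, so any three of them
intersect in a subgroup of index eight in $R$. Put $g=g_1g_2$ and
$C=C_R(g)$. Each of $C,C_1,C_2$ contains the intersection of the other
two. Therefore $C$ is an index-two subgroup different from every $C_i$.
In each coset $g_iR$ choose an element $h_i$ not commuting with $g$; this
is possible because $C\ne R$. Then no element of $h_iC$ commutes with
$g$, and $\omega(h_iC)=[C:C\cap C_i]=2$. Together with $g$, these cosets
give a clique of size $2n+1>N$, a contradiction.

\medskip\noindent
\textbf{Step 2. The derived subgroup.}
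By Step~1, $V=G/\Z\cong\F_p^{2r}$. So $G'$ is central and elementary
abelian, and the commutator is an alternating bilinear map
$\beta:V\times V\to G'$. Every hyperplane of $G'$ equals $T\cap G'$ for
some choice of $T$. So by Step~1, the composite of $\beta$ with any
nonzero functional on $G'$ is nondegenerate. It follows that
$\beta(x,V)=G'$ for all $x\ne0$. Hence every noncentral element has
$|G'|$ conjugates.

If $|G'|=p$, we are in case (i). Otherwise Lemma~\ref{lem:class} gives
$p^2\le|G'|\le k-1$. This leaves only $p=2$, with $k\ge9$ or $k=5$.

\medskip\noindent
\textbf{Step 3. The case $k\ge9$ is impossible.}
Here $r\ge4$ and $k\le2r+2$. Fix one of the nondegenerate forms from
Step~2, and a vector $x\ne0$. The kernel of $\beta(x,\cdot)$ has
codimension at least two in $V$. Its image in the symplectic space
$x^\perp/\langle x\rangle$ is therefore a proper subspace $W$. By
\eqref{eq:average}, this space has a clique of size $2r-1$ with at least
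$r$ members outside $W$. Take both preimages $y,y+x$ of each such member,
and one preimage of each other member. Any two of the resulting vectors
have nonzero $\beta$-value. So $N\ge3r-1\ge2r+3>k$, a contradiction.

\medskip\noindent
\textbf{Step 4. The case $k=5$.}
Now $V=\F_2^4$ and $|G'|=4$. The kernels of the maps $\beta(x,\cdot)$,
$x\ne0$, are planes on which $\beta$ vanishes. There are five of them,
and they partition the nonzero vectors. Identify $V$ additively with
$\F_4^2$ so that three of the planes are the axes and the diagonal. The
other two are graphs of additive automorphisms of $\F_4$ without nonzero
fixed points. The only such maps are the multiplications by the two
elements of $\F_4\setminus\F_2$. So $\beta$ vanishes on every
$\F_4$-line.

Put $f(x,y)=\beta((x,0),(0,y))$. Then
$\beta((x,y),(x',y'))=f(x,y')+f(x',y)$. Evaluating this on $(x,xy)$ and
$(1,y)$ gives $f(x,y)=f(1,xy)$. Hence $\beta$ is the determinant
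$xy'+x'y$ followed by the additive map $f(1,\cdot):\F_4\to G'$. This map
is onto, and so is an isomorphism. We are in case (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Combine $z(G)\le M(N)$ with the upper bound in \eqref{eq:M}, which is an
equality only at $k=7$. Theorem~\ref{thm:equality} with $k=7$ identifies
the groups attaining it.
\end{proof}

\end{document}
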